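\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Sr}[1]{\mathsf{S}^{-1}_{#1}}
\newcommand{\Lin}{\mathscr{L}^r(X)}
\newcommand{\res}{\rho_{\mathcal S}(\A)}
\newcommand{\spec}{\sigma_{\mathcal S}(\A)}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the $\mathcal S$-resolvent expansion]{A short proof of the series expansion of the $\mathcal S$-resolvent operator}
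\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Recupero proved that the $\mathcal S$-resolvent operator of a closed quaternionic operator $\A$ has a series expansion on an explicit Cassini ball around each point of the $\mathcal S$-resolvent set. We obtain their theorem from one quadratic identity and one geometric series, which together invert the map $y\mapsto yq-\A y$. When $y$ is a vector, this shows that the ball lies in the $\mathcal S$-resolvent set. When $y$ is an operator, it gives the expansion. No function theory is used, and the hypothesis that the $\mathcal S$-resolvent set contains a real point is not needed. The same identity yields their resolvent equation and the exact Cassini distance to the $\mathcal S$-spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Linear operators over the quaternions $\HH$ have been studied at least since Birkhoff and von Neumann \cite{BvN} allowed quaternionic scalars in quantum mechanics. Their modern spectral theory grew out of the slice regular functions of Gentili and Struppa \cite{GS}, and rests on the following notions of Colombo, Gentili, Sabadini and Struppa \cite{CGSS}. A quaternion $q$ belongs to the $\mathcal S$-resolvent set $\res$ of a right linear operator $\A$ when $\Delta_q(\A):=\A^2-2\re(q)\A+|q|^2\Id$ has a bounded inverse $\Q_q(\A)$. The part of the resolvent is then played by
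\[
  \Sr{q}(\A):=\Q_q(\A)\bar q-\A\Q_q(\A).
\]

For a complex operator, a Neumann series shows at one stroke that a disc around a point of the resolvent set lies in that set and that the resolvent has a power series there. Ghiloni and Recupero \cite[Theorem 2.9]{GR} found the quaternionic analogue of both facts. Let $q_0\in\res$ and $\triangle_{q_0}(q):=q^2-2\re(q_0)q+|q_0|^2$. Assuming $\res\cap\RR\ne\varnothing$, they proved that $\res$ contains the Cassini ball
\begin{equation}\label{ball}
  \{q\in\HH:\ |\triangle_{q_0}(q)|\,\|\Q_{q_0}(\A)\|<1\},
\end{equation}
and that on this ball $\Sr{q}(\A)$ is the sum of a spherical series of the kind introduced by Stoppato \cite{Sto}.

The proof in \cite{GR}, the only one known to us, has two stages. The first establishes a resolvent equation and iterates it. This gives the expansion at the points of \eqref{ball} that are already known to be in $\res$. The second and much longer stage shows that every point of \eqref{ball} is in $\res$. It uses the slice regularity of the sum of the series, a theorem on the real analyticity of vector-valued spherical derivatives, a study of operator domains, and the identity principle. The direct Neumann series for $\Q_q(\A)$ in \cite[Section 3]{CG} and \cite[Proposition 4.1]{Man} proves that $\res$ is open, but its convergence condition also involves $\|\A\Q_{q_0}(\A)\|$ and does not give the ball \eqref{ball}.

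Here we replace both stages by a single computation. Put $E_qy:=yq-\A y$ and $q':=2\re(q_0)-q$. Multiplying out gives
\begin{equation}\label{idea}
  E_qE_{q'}y=E_{q'}E_qy=\Delta_{q_0}(\A)y-y\,\triangle_{q_0}(q).
\end{equation}
For $q$ in \eqref{ball}, a geometric series inverts the right-hand side, and hence inverts $E_q$. The computation is the same whether $y$ is a vector or an operator. On vectors we have $\Delta_q(\A)=E_qE_{\bar q}$, so $q\in\res$. On operators we have $E_q\Sr{q}(\A)=\Id$, so the geometric series, evaluated at $\Id$, is the required expansion. Apart from this series, the proof needs only the closed graph theorem.

The ingredients have precedents. The description of $\res$ through the first order maps $E_q$ on vectors is in Gantner's memoir \cite[Section 3]{Gan}; see also \cite[Theorem 2.4]{CMS}. The relation $E_q\Sr{q}(\A)=\Id$ is the well-known left $\mathcal S$-resolvent equation (see \cite{ACGS}). Treating such an equation by inverting a map on a space of operators is standard for Sylvester equations \cite{Ros}. Identity \eqref{idea} is a case of the factorization behind the polynomial spectral mapping theorem, which Nevanlinna \cite{Nev} used to expand complex resolvents on regions bounded by lemniscates. The geometric series in $\triangle_{q_0}(q)$ is the one summed in \cite{GR}. Our contribution is the observation that \eqref{idea}, read in these two ways, proves the whole theorem. None of the results just cited is assumed below.

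Section \ref{S:main} contains the definitions and the statements. In Section \ref{S:eq} we prove \eqref{idea} and read off the resolvent equation. Section \ref{S:exp} proves the expansion and then determines the largest Cassini ball on which it holds.

\section{Preliminaries and main results}\label{S:main}

We write $\NN=\{0,1,2,\dots\}$. The conjugate, real part and modulus of $q\in\HH$ are denoted by $\bar q$, $\re(q)$ and $|q|$, so that $q+\bar q=2\re(q)$ and $q\bar q=\bar qq=|q|^2$. Our setting is that of \cite{GR}.

\begin{Def}
A \emph{Banach two-sided $\HH$-module} is a real Banach space $X$ with an $\HH$-bimodule structure such that both multiplications extend the one by real scalars and $\|qx\|=\|xq\|=|q|\|x\|$ for all $x\in X$, $q\in\HH$.

An additive map $\A:D(\A)\to X$ on a right submodule $D(\A)$ of $X$ is \emph{right linear} if $\A(xq)=(\A x)q$ for all $x\in D(\A)$, $q\in\HH$. It is \emph{closed} if it has closed graph. We set $D(\A^2):=\{x\in D(\A):\A x\in D(\A)\}$.

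The real Banach space of bounded right linear operators $X\to X$ is denoted by $\Lin$. For $\B\in\Lin$ and $q\in\HH$, the operator $\B q\in\Lin$ is given by $(\B q)x:=\B(qx)$.
\end{Def}

Thus $(\B p)q=\B(pq)$ and $\|\B q\|\le\|\B\||q|$. From now on,
\begin{equation}\label{H}
  \begin{gathered}
  \text{\it $X\neq\{0\}$ is a Banach two-sided $\HH$-module, and}\\
  \text{\it $\A:D(\A)\to X$ is a closed right linear operator.}
  \end{gathered}
\end{equation}
The domain $D(\A)$ need not be dense. Since $\A$ is fixed, we omit it from the symbols $\Delta_q(\A)$, $\Q_q(\A)$ and $\Sr{q}(\A)$.

\begin{Def}
For $q\in\HH$, let $\Delta_q:=\A^2-2\re(q)\A+|q|^2\Id$, with domain $D(\A^2)$. The \emph{$\mathcal S$-resolvent set} $\res$ consists of those $q$ for which $\Delta_q:D(\A^2)\to X$ is bijective and $\Q_q:=\Delta_q^{-1}$ belongs to $\Lin$. Its complement in $\HH$ is the \emph{$\mathcal S$-spectrum} $\spec$. The \emph{$\mathcal S$-resolvent operator} at $q\in\res$ is $\Sr{q}:=\Q_q\bar q-\A\Q_q$.
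\end{Def}

Let $\triangle_q(p):=p^2-2\re(q)p+|q|^2$ for $p,q\in\HH$. The first statement is \cite[Theorem 2.8]{GR}.

\begin{Thm}[Resolvent equation]\label{T:eq}
Assume \eqref{H}. For all $q_0,q\in\res$, we have $\Sr{q}\in\Lin$ and
\begin{equation}\label{reseq}
  \Sr{q}-\Sr{q_0}=\Q_{q_0}(q_0-q)+\Q_{q_0}\Sr{q}\triangle_{q_0}(q).
\end{equation}
\end{Thm}

The \emph{Cassini pseudo-metric} \cite{GP} is $\mathrm u(p,q):=|\triangle_q(p)|^{1/2}$. Its balls
\[
  \U(q_0,R):=\{q\in\HH:|\triangle_{q_0}(q)|<R^2\}
\]
define the \emph{Cassini topology}. They are open in the Euclidean topology, because $\triangle_{q_0}$ is continuous. The main theorem is \cite[Theorem 2.9]{GR}, with the hypothesis $\res\cap\RR\neq\varnothing$ removed.

\begin{Thm}[Series expansion]\label{T:main}
Assume \eqref{H}. Let $q_0\in\res$ and $R:=\|\Q_{q_0}\|^{-1/2}$. For $k\in\NN$, put
\begin{align*}
  \B_{2k}&:=\Q_{q_0}^k, & \pp_{q_0,2k}(q)&:=\triangle_{q_0}(q)^k,\\
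  \B_{2k+1}&:=\Q_{q_0}^k\Sr{q_0}, & \pp_{q_0,2k+1}(q)&:=(q-q_0)\triangle_{q_0}(q)^k.
\end{align*}
Then:
\begin{itemize}
\item[(i)] $\U(q_0,R)\subset\res$.
\item[(ii)] $\res$ is open in the Cassini topology, and so in the Euclidean topology.
\item[(iii)] For each $q\in\U(q_0,R)$,
\begin{equation}\label{series}
  \Sr{q}=\sum_{n=0}^\infty(-1)^n\B_{n+1}\pp_{q_0,n}(q),
\end{equation}
and the series converges absolutely in $\Lin$.
\end{itemize}
\end{Thm}

\begin{Rem}
The removed hypothesis excludes natural operators. Let $\A$ be multiplication by the variable $s$ on $L^2(\RR;\HH)$, with its maximal domain. Then $\Delta_q$ is multiplication by $(s-\re(q))^2+|q-\re(q)|^2$, so $\res=\HH\setminus\RR$.
\end{Rem}

The method also turns the lower bound of \cite[Corollary 2.11]{GR} into an exact formula. Let $\mathrm u(q_0,\spec)$ be the infimum of $\mathrm u(p,q_0)$ over $p\in\spec$, with $\inf\varnothing=\infty$.

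\begin{Cor}\label{C:radius}
Assume \eqref{H}. Let $q_0\in\res$, $r:=\lim_{k\to\infty}\|\Q_{q_0}^k\|^{1/k}$ and $R_*:=r^{-1/2}\in[R,\infty]$. Then Theorem \ref{T:main} holds with $R_*$ in place of $R$, and $\mathrm u(q_0,\spec)=R_*$.
\end{Cor}

\section{Proof of Theorem \ref{T:eq}}\label{S:eq}

In the rest of the paper, $q_0\in\res$ is fixed and $\Q:=\Q_{q_0}$. We first record two standard facts (cf.\ \cite[Section 3]{GR}).

\begin{Lem}\label{L:std}
If $\B\in\Lin$ takes values in $D(\A)$, then $\A\B\in\Lin$. Moreover, $\Q\A x=\A\Q x$ for all $x\in D(\A)$.
\end{Lem}

\begin{proof}
The operator $\A\B$ is closed and everywhere defined, so it is bounded by the closed graph theorem. If $x\in D(\A)$ and $v:=\Q x$, then $\A^2v=x+2\re(q_0)\A v-|q_0|^2v$ lies in $D(\A)$. Hence $\A v\in D(\A^2)$ and $\Delta_{q_0}\A v=\A\Delta_{q_0}v=\A x$. Now apply $\Q$.
\end{proof}

Let $(Y,D)$ denote either of the two pairs
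\[
  \big(X,\ D(\A)\big),\qquad \big(\Lin,\ \{\B\in\Lin:\B(X)\subset D(\A)\}\big).
\]
The expressions $\A y$ and $\Q y$ mean evaluation in the first case and composition in the second. In both cases, Lemma \ref{L:std} gives real linear maps $\A:D\to Y$ and $\Q,\A\Q:Y\to D$. The last two are bounded, and $\Q\A y=\A\Q y$ for $y\in D$. Multiplication on the right by a quaternion preserves $D$ and commutes with all three maps, so products such as $\A\Q yq$ need no brackets.

Given $q\in\HH$, put $t:=\triangle_{q_0}(q)$ and $q':=2\re(q_0)-q$. Then
\begin{equation}\label{vieta}
  q+q'=2\re(q_0),\qquad qq'=q'q=|q_0|^2-t.
\end{equation}
Define the real linear maps $E_q:D\to Y$ and $K_q:Y\to D$ by
\[
  E_qy:=yq-\A y,\qquad K_qy:=E_{q'}(\Q y)=\Q yq'-\A\Q y.
\]
Note that $K_q$ is bounded.

\begin{Lem}\label{L:key}
For every $q\in\HH$,
\begin{alignat}{2}
  E_qE_{\bar q}y&=\Delta_qy &\qquad&\text{if $y\in D$ and $\A y\in D$,}\label{a}\\
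  E_qK_qy&=y-\Q yt &&\text{if $y\in Y$,}\label{b}\\
  K_qE_qy&=y-\Q yt &&\text{if $y\in D$.}\label{c}
\end{alignat}
\end{Lem}

\begin{proof}
If $p\in\HH$ commutes with $q$, and if $y,\A y\in D$, then
\[
  E_qE_py=\A^2y-\A y(p+q)+ypq=E_pE_qy.
\]
The choice $p=\bar q$ gives \eqref{a}. Next take $p=q'$ and replace $y$ by $\Q y$, where $y\in Y$ is arbitrary. By \eqref{vieta},
\[
  E_qE_{q'}\Q y=E_{q'}E_q\Q y=\Delta_{q_0}\Q y-\Q yt=y-\Q yt.
\]
This contains \eqref{b}. It also contains \eqref{c}, because $E_q\Q y=\Q E_qy$ for $y\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eq}]
Take $Y=\Lin$ and $q\in\res$. Both $\Q_q$ and $\A\Q_q$ lie in $D$, and hence so does $\Sr{q}=E_{\bar q}\Q_q$. From \eqref{a} and from $q'=\bar q_0-(q-q_0)$ we get, respectively,
\begin{equation}\label{two}
  E_q\Sr{q}=\Id,\qquad K_q\Id=\Sr{q_0}-\Q(q-q_0).
\end{equation}
So \eqref{c} with $y=\Sr{q}$ is exactly \eqref{reseq}.
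\end{proof}

\section{Proof of Theorem \ref{T:main} and its corollary}\label{S:exp}

We keep the notation of Section \ref{S:eq}. The condition $q\in\U(q_0,R)$ means that $\|\Q\||t|<1$.

\begin{Prop}\label{P:inv}
Let $q\in\U(q_0,R)$. For either choice of $(Y,D)$, the map $E_q:D\to Y$ is bijective, and its inverse is bounded and given by
\begin{equation}\label{inv}
  E_q^{-1}y=\sum_{k=0}^\infty\Q^k(K_qy)\,t^k.
\end{equation}
\end{Prop}

\begin{proof}
The map $M:y\mapsto\Q yt$ has norm less than $1$ on $Y$, so $\Id_Y-M$ has the bounded inverse $\sum_kM^k$. Therefore $E_q$ is surjective by \eqref{b} and injective by \eqref{c}, and \eqref{c} gives $E_q^{-1}=(\Id_Y-M)^{-1}K_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $q\in\U(q_0,R)$.

(i) Take $Y=X$. Since $\triangle_{q_0}(\bar q)=\bar t$, Proposition \ref{P:inv} applies to both $q$ and $\bar q$. For $x\in D(\A)$, we have $E_{\bar q}x\in D(\A)$ if and only if $x\in D(\A^2)$. Thus \eqref{a} says that $\Delta_q=E_qE_{\bar q}$, domains included. Hence $\Delta_q$ is bijective, with bounded inverse $E_{\bar q}^{-1}E_q^{-1}$. This inverse is right linear because $\Delta_q$ is, so $q\in\res$.

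(ii) By (i), the set $\res$ contains a Cassini ball around each of its points.

(iii) Take $Y=\Lin$. By (i), \eqref{two} and \eqref{inv},
\[
  \Sr{q}=E_q^{-1}\Id=\sum_{k=0}^\infty\Big(\Q^k\Sr{q_0}t^k-\Q^{k+1}(q-q_0)t^k\Big).
\]
The two terms in the bracket, with their signs, are the terms $n=2k$ and $n=2k+1$ of \eqref{series}. Each has norm at most a constant times $\|\Q^k\||t|^k\le(\|\Q\||t|)^k$. So \eqref{series} converges absolutely, and its sum is $\Sr{q}$.
\end{proof}

It remains to identify the best radius.

\begin{proof}[Proof of Corollary \ref{C:radius}]
The inequality $\|\Q\||t|<1$ was used above only to ensure that $\sum_k\|M^k\|$ and $\sum_k\|\Q^k\||t|^k$ are finite. Since $\|M^k\|\le\|\Q^k\||t|^k$, this already holds when $r|t|<1$. So Theorem \ref{T:main} is valid with $R_*$, and $\mathrm u(q_0,\spec)\ge R_*$.

For the reverse inequality, suppose that $\U(q_0,\delta)\subset\res$ with $0<\delta<\infty$. Take $Y=X$, and make it a complex Banach space through right multiplication by $\CC=\RR+\RR i\subset\HH$. Given $t\in\CC$ with $|t|<\delta^2$, let $q,q'\in\CC$ be the roots of $\triangle_{q_0}(z)=t$. They satisfy \eqref{vieta}, and both lie in $\U(q_0,\delta)\subset\res$.

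As in the proof of (i), $\Delta_q=E_qE_{\bar q}=E_{\bar q}E_q$, domains included. Since $\Delta_q$ is bijective, $E_q$ is surjective and injective, and the same holds for $E_{q'}$. It follows that $E_qE_{q'}$ maps $D(\A^2)$ bijectively onto $X$. By \eqref{b}, the complex linear map $x\mapsto x-\Q xt$ is then a bijection of $X$. As $t$ was arbitrary, the complex spectrum of $\Q$ lies in the disc $|\lambda|\le\delta^{-2}$. The spectral radius formula gives $r\le\delta^{-2}$, that is, $\delta\le R_*$.
\end{proof}

\end{document}
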